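\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\TA}{\mathcal{T}_{\Ac}}
\newcommand{\TC}{\mathcal{T}_{\Cc}}
\newcommand{\TlC}{\mathcal{T}^{\leq 0}_{\Cc}}
\newcommand{\TgC}{\mathcal{T}^{\geq 0}_{\Cc}}
\newcommand{\HA}{\mathcal{H}_{\Ac}}
\newcommand{\HC}{\mathcal{H}_{\Cc}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Jm}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Proj}{\operatorname{Proj}}
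\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\isoto}{\overset{\sim}{\longrightarrow}}

\begin{document}
\title[Higher Auslander-Reiten quotients]{Higher Auslander-Reiten quotients and relative injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an artin algebra and $\Cc$ a functorially finite subcategory of $\fmod(R)$. Arias Uribe and Backelin proved that the heart $\HC$ of a natural $t$-structure on $\operatorname{K}^-(\Cc)$ is a quotient category of $\mathcal{H}_{\fmod(R)}$. We give a short elementary proof, in which the right adjoint of the quotient functor is obtained by taking two pushouts of $R$-modules. No Serre functors, ind-objects or functor categories are needed.

The proof applies to every covariantly finite approximating subcategory. We also show that for other approximating subcategories the right adjoint does not exist.
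\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $R$ be an artin algebra and $\Cc$ an additive subcategory of $\Ac=\fmod(R)$. Building on \cite{BJ}, Arias Uribe and Backelin \cite{AB} placed the higher Auslander-Reiten (AR) theory of $\Cc$ in the heart $\HC$ of a $t$-structure on the homotopy category $\operatorname{K}^-(\Cc)$. For $\Cc=\Ac$ the heart consists of the left exact complexes $[X^{-2}\to X^{-1}\to X^0]$, and the classical AR sequences are among its simple objects. Approximating complexes in $\Ac$ by complexes in $\Cc$ gives a functor
$$\pi_\Cc:\HA\to\HC .$$
Their main result, \cite[Theorem 4.5]{AB}, states that $\pi_\Cc$ is a \emph{quotient functor} when $\Cc$ is functorially finite. That is, $\pi_\Cc$ has a right adjoint $\sigma$ and the counit $\pi_\Cc\circ\sigma\to Id_{\HC}$ is an isomorphism.

We prove this by writing down $\sigma V$ (Theorem \ref{main}). Truncate $V\in\HC$ to the complex $[\Ker d^{-1}\to V^{-1}\to V^0]$. Embed the left term in a module which is injective relative to $\Cc$ and push out. Then do the same with the middle term. The result is $\sigma V$.

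\subsection{}
The proof in \cite{AB} transfers the Serre functor of \cite{BJ} to $\HC$ and shows that $\HC$ has enough injectives. It then obtains an adjoint on ind-objects and checks that this adjoint preserves the original categories.

The shortest earlier proof that we know is Ogawa's \cite[Proposition 2.5]{O}, which is written over a field and applies to all dualizing varieties. To use it one identifies the hearts with categories of finitely presented functors and $\pi_\Cc$ with restriction. The right adjoint is then the conjugate, under duality, of a left Kan extension. This rests on two theorems about functor categories: $\Ac$ is a dualizing variety \cite[Proposition 2.6]{AR}, and so are its functorially finite subcategories \cite[Theorem 2.3]{ASm}.

Our proof needs neither these theorems nor the passage to functor categories, and it never uses that the hearts are abelian. Apart from basic homological algebra, its only input is the Nakayama functor on projective modules.

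\subsection{}
In Section \ref{relinj} we prove two known facts about modules. Lemma \ref{defect} is a form of Auslander's defect formula \cite[IV.4]{ARS}; compare Krause's proof \cite{K}. Proposition \ref{enough}, the existence of enough relative injectives, is due to Auslander and Solberg \cite{ASo}.

Section \ref{adjoint} contains the proof of the theorem. The pushouts are the first two steps in the usual construction of a relative injective resolution of a complex (see \cite{C} for such resolutions), and Lemma \ref{closed} is modelled on Gabriel's closed objects \cite{G}. Our contribution is the observation that these two steps already produce the adjoint.

The remaining sections are not needed for the theorem. Section \ref{converse} gives a converse, which we have not seen in the literature, and Section \ref{examples} gives two examples.

\section{Preliminaries}
Here we recall the definitions of \cite{AB} and describe the hearts.

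\subsection{Terminology}
Let $k$ be the center of $R$ and $\Dd$ the usual duality on finitely generated $k$-modules. By a module we mean an object of $\Ac=\fmod(R)$. The Nakayama functor $\nu=\Dd\Hom_R(-,R)$ is an equivalence $\Proj(\Ac)\isoto\Inj(\Ac)$, and there is a natural isomorphism
\begin{equation}\label{nakayama}
\Hom_\Ac(X,\nu P)\cong\Dd\Hom_\Ac(P,X),\qquad X\in\Ac,\ P\in\Proj(\Ac)
\end{equation}
(see \cite{ARS}).

\medskip

\noindent Let $\Cc\subseteq\Ac$ be a full additive subcategory closed under isomorphisms and direct summands. Write $\TC=\operatorname{K}^-(\Cc)\subseteq\TA$ for the homotopy category of bounded above complexes. Let $\TlC$ consist of the objects of $\TC$ isomorphic to a complex with no terms in positive degrees. Put $\TgC=(\TlC[1])^\perp$, the right orthogonal in $\TC$, and $\HC=\TlC\cap\TgC$.

\medskip

\noindent A \emph{$\Cc$-approximation} of $X\in\TA$ is a quasi-isomorphism $a_X:\pi_\Cc X\to X$, with $\pi_\Cc X\in\TC$, which induces bijections $\Hom_{\TA}(Y,\pi_\Cc X)\to\Hom_{\TA}(Y,X)$ for all $Y\in\TC$. One says that $\Cc$ is \emph{$\Ac$-approximating} if every $X$ has one. \emph{We assume this from now on.} Then $\pi_\Cc$ is right adjoint to the inclusion $\TC\hookrightarrow\TA$. Moreover $R\in\Cc$, since the degree $0$ component of $a_{R[0]}$ is surjective and hence splits.

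\medskip

\noindent A \emph{$\Cc$-preenvelope} of a module $T$ is a map $T\to C$, with $C\in\Cc$, through which every map from $T$ to an object of $\Cc$ factors. The category $\Cc$ is \emph{covariantly finite} if every module has one. In \cite{AB}, $\Cc$ is called \emph{functorially finite} if, besides our standing assumption, $\Cc^{op}$ is $\Ac^{op}$-approximating. This implies that $\Cc$ is covariantly finite: if $T[0]\to X$ is an approximation in the dual sense, then $T\to X^0$ is a $\Cc$-preenvelope.

\subsection{}
Call a complex $N$ \emph{$\Cc$-exact} if $\Hom_\Ac(C,N)$ is exact for all $C\in\Cc$. Call a chain map a \emph{$\Cc$-equivalence} if its cone is $\Cc$-exact. Since $R\in\Cc$, a $\Cc$-exact complex is exact. Since
\begin{equation}\label{cohom}
H^i\Hom_\Ac(C,X)=\Hom_{\TA}(C[-i],X),
\end{equation}
every $\Cc$-approximation is a $\Cc$-equivalence. The next lemma is standard. It applies in particular to $\Cc=\Ac$.

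\begin{lem}\label{heart}
\textbf{i)} Let $Y\in\TC$ and $N\in\TA$. If $Y^i=0$ for $i>n$, and $H^i\Hom_\Ac(C,N)=0$ for all $i\leq n$ and $C\in\Cc$, then $\Hom_{\TA}(Y,N)=0$. Consequently $\Hom_{\TA}(Y,-)$ takes $\Cc$-equivalences to bijections, for every $Y\in\TC$.

\textbf{ii)} An object $V\in\TC$ lies in $\TlC$ (resp. $\TgC$) if and only if $H^i\Hom_\Ac(C,V)=0$ for all $C\in\Cc$ and all $i>0$ (resp. $i<0$).
\end{lem}
\begin{proof}
\textbf{i)} Given $f:Y\to N$, construct a null-homotopy $h$ by descending induction. At step $i$ the map $f^i-h^{i+1}d$ is a cocycle of $\Hom_\Ac(Y^i,N)$, so it has the form $dh^i$. For the last claim, apply this to the shifts of the cone.

\medskip
\noindent\textbf{ii)} The conditions are necessary by \eqref{cohom}, and the second is sufficient by i). Assume the first, and let $V^m$ be the last non-zero term of $V$. If $m>0$, taking $C=V^m$ shows that $V^{m-1}\to V^m$ is a split epimorphism. Remove the contractible summand $[V^m=V^m]$ and repeat.
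\end{proof}

By ii), $\pi_\Cc$ maps $\HA$ into $\HC$, and every left exact complex $[X^{-2}\to X^{-1}\to X^0]$ belongs to $\HA$.

\section{Relative injectives}\label{relinj}
\subsection{}
For a map $p:P_1\to P_0$ of projective modules put
$$M_p=\Coker p,\qquad K_p=\Ker\nu p .$$
If $p$ is a minimal presentation then $K_p=\Dd\Tr M_p$, but we allow arbitrary $p$. Every module has the form $K_p$, because it has an injective copresentation.

\begin{lem}\label{defect}
Let $N$ be an exact complex. Then $\Hom_\Ac(M_p,N)$ is exact if and only if $\Hom_\Ac(N,K_p)$ is exact.
\end{lem}
\begin{proof}
The map $\phi:\Hom_\Ac(P_0,N)\to\Hom_\Ac(P_1,N)$ induced by $p$ has exact source and target. Hence $\Ker\phi$ is exact iff $\Jm\phi$ is exact iff $\Coker\phi$ is exact. Now $\Ker\phi=\Hom_\Ac(M_p,N)$, while $\Dd\Coker\phi\cong\Hom_\Ac(N,K_p)$ by \eqref{nakayama}.
\end{proof}

\subsection{}
\begin{defi}
A module $J$ is \emph{$\Cc$-injective} if $\Hom_\Ac(N,J)$ is exact for every $\Cc$-exact complex $N$. A monomorphism $K\to J$ is \emph{$\Cc$-pure} if $0\to K\to J\to J/K\to 0$ is $\Cc$-exact.
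\end{defi}

\begin{proposition}\label{enough}
If $\Cc$ is covariantly finite, every module $K$ has a $\Cc$-pure monomorphism into a $\Cc$-injective module.
\end{proposition}
\begin{proof}
Write $K=K_p$ and choose a $\Cc$-preenvelope $u:M_p\to C$. Add generators and relations to $p$ to get a projective presentation
$$P_1\oplus Q_1\overset{q}{\longrightarrow}P_0\oplus Q_0\overset{e}{\longrightarrow}C\to 0,$$
where $q|_{P_1}=p$ and $e|_{P_0}$ is the composite $P_0\to M_p\to C$. (Let $Q_0$ map onto $C$, and then $Q_1$ onto $\Ker e$.) The module $J=K_q$ is $\Cc$-injective by Lemma \ref{defect}. The inclusion of $\nu P_1$ in $\nu P_1\oplus\nu Q_1$ restricts to a monomorphism $K\to J$.

To see that it is $\Cc$-pure, let $r:L_1\to L_0$ be a projective presentation of some $C'\in\Cc$. By Lemma \ref{defect} it is enough to extend every map $f:K\to K_r$ to $J$. As $\nu L_1$ and $\nu L_0$ are injective and $\nu$ is fully faithful, $f$ is induced by a map $(\phi_1,\phi_0):p\to r$ of two-term complexes. The resulting map $M_p\to C'$ equals $vu$ for some $v:C\to C'$. Since $Q_0$ is projective, $\phi_0$ extends to a lift $\psi_0:P_0\oplus Q_0\to L_0$ of $ve$. Then $\Jm(\psi_0q)\subseteq\Jm r$. Since $Q_1$ is projective, $\phi_1$ extends to $\psi_1:P_1\oplus Q_1\to L_1$ with $r\psi_1=\psi_0q$. Now $\nu\psi_1$ restricts to a map $J\to K_r$ extending $f$.
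\end{proof}

\section{The right adjoint when $\Cc$ is covariantly finite}\label{adjoint}
In this section $\Cc$ is covariantly finite.

\subsection{}
The first lemma makes a term of a complex $\Cc$-injective. The second shows why it is enough to do this twice.

\begin{lem}\label{pushout}
For $X\in\TA$ and $i\in\mathbb{Z}$ there is a $\Cc$-equivalence $X\to X'$ such that $X'^i$ is $\Cc$-injective and $X'^m=X^m$ for $m\neq i,i+1$.
\end{lem}
\begin{proof}
Choose $j:X^i\to J$ as in Proposition \ref{enough}, and let $E$ be the pushout of $j$ and $d^i$. Put
$$X'=[\ldots\to X^{i-1}\overset{jd^{i-1}}{\longrightarrow}J\longrightarrow E\overset{(0,d^{i+1})}{\longrightarrow}X^{i+2}\to\ldots].$$
With $Q=\Coker j$ we have an exact sequence of complexes $0\to X\to X'\to[Q=Q]\to0$. It stays exact under $\Hom_\Ac(C,-)$ for $C\in\Cc$, because any map $C\to Q$ lifts to $J$ and therefore to $E$. Since $[Q=Q]$ is contractible, $X\to X'$ is a $\Cc$-equivalence.
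\end{proof}

\begin{lem}\label{closed}
Let $Z=[J\to J'\to Z^0]$ be a complex in degrees $-2,-1,0$ with $J$ and $J'$ $\Cc$-injective. Let $X\to W$ be a $\Cc$-equivalence between complexes with no terms in positive degrees. Then $\Hom_{\TA}(W,Z)\to\Hom_{\TA}(X,Z)$ is bijective.
\end{lem}
\begin{proof}
Let $N$ be the cone. We must show that $\Hom_{\TA}(N,Z[i])=0$ for $i=0,1$. As $N$ is $\Cc$-exact, it has no non-zero morphisms to shifts of $J$ or $J'$. Hence $\Hom_{\TA}(N,Z[i])\cong\Hom_{\TA}(N,Z^0[i])$. For $i=0,1$ these groups are the cohomology of
$$0\to\Hom_\Ac(N^0,Z^0)\to\Hom_\Ac(N^{-1},Z^0)\to\Hom_\Ac(N^{-2},Z^0)$$
at $N^0$ and $N^{-1}$. They vanish because $N^{-2}\to N^{-1}\to N^0\to0$ is exact.
\end{proof}

\subsection{}
\begin{theorem}\label{main}
Let $\Cc$ be $\Ac$-approximating and covariantly finite; for instance, let $\Cc$ be functorially finite. Then $\pi_\Cc:\HA\to\HC$ has a right adjoint $\sigma$, and the counit $\pi_\Cc\circ\sigma\to Id_{\HC}$ is an isomorphism.
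\end{theorem}
\begin{proof}
Let $V\in\HC$. We may assume that $V^i=0$ for $i>0$. The natural map
$$V\to[\Ker d^{-1}\to V^{-1}\to V^0]$$
is a $\Cc$-equivalence. Indeed, by Lemma \ref{heart} ii) and left exactness, $\Hom_\Ac(C,-)$ turns both sides into complexes with no cohomology outside degree $0$ and with the same $H^0$. Applying Lemma \ref{pushout} with $i=-2$ and then with $i=-1$, we get a $\Cc$-equivalence
$$v:V\to Z=[J\to J'\to Z^0]$$
with $J$ and $J'$ $\Cc$-injective. Like the truncation, $Z$ has no cohomology in negative degrees, so $Z\in\HA$.

Let $W\in\HA$. Up to isomorphism, neither $W$ nor $\pi_\Cc W$ has terms in positive degrees. Composition with $a_W$ and with $v$ therefore gives bijections
$$\Hom_{\TA}(W,Z)\isoto\Hom_{\TA}(\pi_\Cc W,Z)\overset{\sim}{\longleftarrow}\Hom_{\TA}(\pi_\Cc W,V),$$
by Lemma \ref{closed} and Lemma \ref{heart} i) respectively. They are natural in $W$. Thus $Z$ represents the functor $\Hom_{\HC}(\pi_\Cc(-),V)$ on $\HA$, and the right adjoint exists, with $\sigma V=Z$.

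Taking $W=Z$ shows that the counit $\epsilon:\pi_\Cc Z\to V$ satisfies $v\epsilon=a_Z$. For every $Y\in\TC$ the functor $\Hom_{\TA}(Y,-)$ inverts $v$ and $a_Z$, hence also $\epsilon$. So $\epsilon$ is an isomorphism by the Yoneda lemma.
\end{proof}

\begin{rem}
This completes the proof of \cite[Theorem 4.5]{AB}. The customary reformulation $\HC\cong\HA/\Ker\pi_\Cc$ is a formal consequence, as follows.

For $X\in\TC$ let $Y$ be a $\Cc$-approximation of $[\ldots\to X^{-1}\to\Ker d^0]$. By Lemma \ref{heart} ii), $Y\in\TlC$ and the cone of $Y\to X$ lies in $\TgC[-1]$. So $(\TlC,\TgC)$ is a $t$-structure and $\HC$ is abelian \cite{BBD}; the same holds for $\HA$. The functor $\pi_\Cc$ is triangulated, being adjoint to a triangulated functor, and it maps heart to heart. Hence it is exact on $\HA$. Finally, an exact functor of abelian categories with a fully faithful right adjoint identifies its target with the quotient by its kernel \cite[III.2]{G}.
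\end{rem}

\section{A converse}\label{converse}
The hypothesis of Theorem \ref{main} cannot be weakened further.

\begin{proposition}
Let $\Cc$ be $\Ac$-approximating. If $\pi_\Cc:\HA\to\HC$ has a right adjoint $\sigma$, then $\Cc$ is covariantly finite.
\end{proposition}
\begin{proof}
For $G\in\HA$ and $X\in\Ac$ put $G(X)=\Hom_{\TA}(X[0],G)$. Say that a module $E$ \emph{detects} $G$ if for every $X$ and every non-zero $g\in G(X)$ there is $h:E\to X$ with $gh\neq0$.

\medskip

\noindent First, every $G$ is detected by some module. (This is Auslander's theorem on morphisms determined by objects \cite{A2}.) Assume that $G^i=0$ for $i>0$ and write $\Ker d^{-1}=K_p$. Represent $g\neq 0$ by a map $X\to G^0$, and let $X'\to X$ be the pullback of $d^{-1}$ along it. Then $gh=0$ iff $h$ lifts to $X'$. In particular $X'\to X$ is not a split epimorphism. If it is not surjective, some map $R\to X$ does not lift. If it is surjective, then $N=[0\to K_p\to X'\to X\to0]$ does not split, so $\Hom_\Ac(N,K_p)$ is not exact. By Lemma \ref{defect} some map $M_p\to X$ does not lift. Hence $R\oplus M_p$ detects $G$.

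\medskip

\noindent Next, every $G=\sigma V$ is detected by some $B\in\Cc$. Let $E$ detect $G$, and represent $\pi_\Cc(E[0])$ by a complex $Y\in\TC$ with no terms in positive degrees. By adjunction, the map $G(E)\to G(Y^0)$ induced by $Y^0\to E$ is the restriction $\Hom_{\TC}(Y,V)\to\Hom_{\TC}(Y^0[0],V)$. This is injective, since the cone of $Y^0[0]\to Y$ lies in $\TlC[1]$. So we can take $B=Y^0$.

\medskip

\noindent Now let $T$ be any module, with projective presentation $r:L_1\to L_0$. Put $I=[K_r\to\nu L_1\to\nu L_0]\in\HA$ and $G=\sigma\pi_\Cc I$. The two adjunctions and \eqref{nakayama} give
$$G(C)\cong I(C)\cong\Dd\Hom_\Ac(T,C),$$
naturally in $C\in\Cc$. Let $B\in\Cc$ detect $G$, and let $u:T\to B^n$ be a map whose components generate the $k$-module $\Hom_\Ac(T,B)$. Suppose that $g\in\Dd\Hom_\Ac(T,C)$ vanishes on all maps that factor through $u$. Then $gh=0$ in $G(B)$ for every $h:B\to C$, so $g=0$. Hence every map $T\to C$ factors through $u$, and $u$ is a $\Cc$-preenvelope.
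\end{proof}

\section{Examples}\label{examples}
\subsection{Projective modules}
The category $\Cc=\Proj(\Ac)$ is $\Ac$-approximating and covariantly finite. It is functorially finite in the sense of \cite{AB} only when $R$ is self-injective, since that notion forces $\Inj(\Ac)\subseteq\Cc$. Here an object $V\in\HC$ is a projective resolution of a module $M$, and $\Cc$-injective means injective. So $J$ and $J'$ split off from $[J\to J'\to Z^0]$, leaving $\sigma V\cong M[0]$. Theorem \ref{main} becomes Auslander's formula $\Ac\cong\HA/\Ker H^0$, see \cite{A1}.

\subsection{A Frobenius algebra}
Let $F$ be a field, $R=F[x]/(x^3)$ and $M=F[x]/(x^2)$. Let $\Cc$ consist of the finite direct sums of copies of $R$ and $F$. Both $R$ and $F\cong\Dd\Tr F$ are $\Cc$-injective. The AR sequence $0\to M\to R\oplus F\to M\to0$ is $\Cc$-exact because $M\notin\Cc$, so $M\to R\oplus F$ is $\Cc$-pure.

Take $V=\pi_\Cc[M\to R\to F]$. After contractible summands are removed, the two pushouts along $M\to R\oplus F$ are
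$$[M\to R\to F]\longrightarrow[F\to M\to F]\longrightarrow[F\to R\to M]=\sigma V.$$
The first complex is the truncation of $V$, and the middle one is the AR sequence ending in $F$.

\end{document}
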